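\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\HH}{HH_{\mathrm{gr}}}

\begin{document}

\title{Gysin extensions via the Thom cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of an oriented sphere bundle is an extension of two modules over the cohomology ring of the base. Berrick and Davydov proved that this extension arises from a canonical Hochschild $3$-class of the base, by inserting the characteristic class as first variable. We give a short self-contained proof. The characteristic class has a representative on the disc bundle that vanishes on the sphere bundle, and the theorem follows on restricting the formula that defines the Hochschild cocycle. No algebraic model of the total space is needed. We also prove in a few lines that the class vanishes for a torus, over any coefficient ring.
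\end{abstract}

\maketitle

\section{Introduction}

This note concerns the action of the ring $H=H^*(B;k)$ on the cohomology of an oriented sphere bundle $S^m\to X\to B$. Let $c\in H^{m+1}$ be the characteristic class and put $\Ann(c)=\{x\in H\mid cx=0\}$. The Gysin sequence gives an extension of graded right $H$-modules
\begin{equation}\label{gysin}
0\to H/cH\to H^*(X;k)\to \Ann(c)[m]\to 0,
\end{equation}
where $[m]$ raises degrees by $m$. The outer terms depend only on $H$ and $c$. One would like to know what determines the class $\eta$ of the extension.

Products in $H^*(X)$ were studied in the 1950s by Massey \cite{Mas} and Malm \cite{Malm}, and triple products on the base were seen to play a part. These operations are defined only on special triples. Kadeishvili \cite{Kad} later placed on $H$ an $A_\infty$-structure in the sense of Stasheff \cite{Sta}, whose ternary operation $\theta$ is defined everywhere. It is a Hochschild cocycle, and its class $[\theta(B)]\in\HH^3(H,\overline H[1])$ involves no choices. Berrick and Davydov \cite{BD} observed that sending a $3$-cocycle $\alpha$ to the factor set $(x,y)\mapsto\alpha(c,x,y)$ defines a homomorphism
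\[
\Phi_c\colon \HH^3(H,\overline H[1])\to\Ext^1_H(\Ann(c)[m],\,H/cH),
\]
and they proved the following theorem for hereditary rings $k$.

\begin{theorem}\label{main}
Let $k$ be a commutative ring, and let $S^m\to X\to B$ be a sphere bundle oriented over $k$, with characteristic class $c$. If $H_*(B;k)$ is projective over $k$, then the class of the Gysin extension \eqref{gysin} is $\eta=\Phi_c[\theta(B)]$.
\end{theorem}

Their proof has three stages. They check term by term that $[\theta]$ is well defined. They then compute the corresponding extension for the mapping cone of multiplication by a cocycle. Finally they compare that cone with the cochains of $X$, using dg-modules, a homotopy commutative diagram and an algebraic mapping cylinder.

We dispense with the cone, and hence with the comparison. The idea is to represent $c$ on the disc bundle by a Thom cocycle $U$, which is zero on $X$. For $x\in\Ann(c)$, a cochain $\gamma(x)$ that bounds $Ux$ restricts to a cocycle on $X$, and this gives a section $\sigma$ of \eqref{gysin}. Of the four terms that define $\theta(c,x,y)$, one is a multiple of $U$ and one contains $cx=0$. On $X$ the other two are $\sigma(xy)-\sigma(x)y$. Section~\ref{bundle} carries this out, with one use of the Leibniz rule to account for the change of representative. The first stage also shrinks: the cocycle property and the independence of choices both follow from a single identity, Lemma~\ref{square}. The only topological theorem used in the proof is the Thom isomorphism.

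Two splitting theorems are deduced in \cite{BD}, and we recover both.

\begin{theorem}\label{formal}
If $B$ is rationally formal and $k=\mathbb Q$, then \eqref{gysin} splits as a sequence of right $H$-modules.
\end{theorem}

\begin{theorem}\label{torus}
If $B$ is a torus and $k$ is any commutative ring, then \eqref{gysin} splits as a sequence of right $H$-modules.
\end{theorem}

The second is stated in \cite{BD} for $k=\mathbb Z$, with an outline of a longer argument. Section~\ref{appl} contains a complete proof.

Several ingredients come from earlier work. The formulas for $\theta$ and $\Phi_c$ are those of \cite{BD}, and our section $\sigma$ corresponds, up to sign, to the one used there on the cone. Working modulo coboundaries, with the identity \eqref{peiffer}, is the crossed module approach of Baues and Minian \cite{BM}. The operator in Lemma~\ref{square} is a twisted differential of the kind familiar from twisting cochains; its one-section case occurs in \cite{BD}. Over a field, Benson, Krause and Schwede \cite{BKS} related the same class to a realizability obstruction built from mapping cones, and Sagave \cite{Sag} gave an analogue for ring spectra. A recent account of the class through $A_3$-algebras is given by P\'al and Quick \cite{PQ}.

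\section{The secondary multiplication class}

\subsection{Hochschild cochains}

Algebras are graded, associative and unital over $k$, and elements are homogeneous. In any algebra we write $v*w=(-1)^{|v|}vw$. For an algebra $H$, let $\overline H$ be the bimodule $H$ with left action $*$ and the usual right action.

For a multilinear map $f$ of $n$ variables in $H$, put
\[
(\partial f)(x_1,\dots,x_{n+1})=\sum_{i=1}^n(-1)^if(x_1,\dots,x_ix_{i+1},\dots,x_{n+1}).
\]
When the values of $f$ and $g$ can be multiplied, $fg$ denotes the map sending $(x_1,\dots,x_{n+l})$ to $f(x_1,\dots,x_n)\,g(x_{n+1},\dots,x_{n+l})$. Associativity of $H$ gives $\partial\partial=0$, and breaking the sum after its $n$th term gives
\begin{equation}\label{leib}
\partial(fg)=\partial f\,g+(-1)^nf\,\partial g.
\end{equation}
By $\HH^*(H,\overline H[1])$ we mean the cohomology of the standard complex. Its $n$-cochains are the multilinear maps $H^{\times n}\to H$ of degree $-1$, and
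\[
(\delta f)(x_1,\dots,x_{n+1})=x_1*f(x_2,\dots,x_{n+1})+(\partial f)(x_1,\dots,x_{n+1})-(-1)^nf(x_1,\dots,x_n)x_{n+1}.
\]

\subsection{The class of a differential graded algebra}

Let $C$ be a dg-algebra with cocycles $Z$ and cohomology $H$. We assume that $C$ is \emph{split}, meaning that $dhd=d$ for some linear map $h\colon C\to C$ of degree $-1$.

\begin{lemma}\label{split}
If $H_*(B;k)$ is projective, the singular cochain algebra $C^*(B;k)$ is split.
\end{lemma}

\begin{proof}
Let $K_n$ be the module of singular $n$-chains and $D_n\subset K_n$ the boundaries, with $D_{-1}=0$. If $D_{n-1}$ is projective, then $K_n\cong H_n(B;k)\oplus D_n\oplus D_{n-1}$. By induction, each $D_n$ is a projective direct summand of $K_n$. Compose a projection $K_n\to D_n$ with a section of $K_{n+1}\to D_n$, and let $h$ be the transpose.
\end{proof}

The quotient $W=C/dC$ is a $Z$-bimodule, with left action $*$ and the usual right action. The differential induces a bimodule map $d\colon W\to Z$ with kernel $\overline H$. The Leibniz rule says that $v\,dw-dv*w=(-1)^{|v|}d(vw)$, so
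\begin{equation}\label{peiffer}
dv*w=v\,dw\quad\text{in }W.
\end{equation}
Products of $Z$-valued and $W$-valued maps are formed with this bimodule structure; thus $Z$ always acts on the left of $W$ by $*$.

A \emph{lifting} is a pair $(s,q)$, where $s\colon H\to Z$ is a graded linear section of the projection, and $q\colon H\times H\to C$ is a bilinear map of degree $-1$ with
\[
dq=\partial s+ss,\qquad\text{that is,}\qquad dq(x,y)=s(x)s(y)-s(xy).
\]
Liftings exist: take $s[z]=z-dhz$ and $q=h\circ(\partial s+ss)$. Given a lifting, define
\begin{equation}\label{Theta}
\Theta(x,y,z)=s(x)*q(y,z)-q(xy,z)+q(x,yz)-q(x,y)s(z)\in C.
\end{equation}
Its image in $W$ is $\theta=\partial q+sq-qs$. By \eqref{leib},
\[
d\theta=\partial(ss)+s(\partial s+ss)-(\partial s+ss)s=0,
\]
so $\theta$ takes values in $H$.

\begin{lemma}\label{square}
Let $(s,q)$ and $(s',q')$ be liftings. For a $W$-valued multilinear map $f$ of $n$ variables, put $\Delta f=\partial f+sf-(-1)^nfs'$. Then
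\[
\Delta\Delta f=q\,df-df\,q'.
\]
\end{lemma}

\begin{proof}
Expand $\Delta\Delta f=\partial\Delta f+s\,\Delta f+(-1)^n(\Delta f)s'$ by \eqref{leib}. Each of $s\,\partial f$, $\partial f\,s'$ and $sfs'$ occurs twice, with opposite signs. What remains is
\[
(\partial s+ss)f-f(\partial s'+s's')=dq\,f-f\,dq'.
\]
Now apply \eqref{peiffer} to both terms.
\end{proof}

\begin{proposition}\label{class}
The map $\theta$ is a Hochschild cocycle, and its class in $\HH^3(H,\overline H[1])$ does not depend on the lifting.
\end{proposition}

\begin{proof}
On $H$-valued maps, $\Delta$ agrees with $\delta$. When the two liftings coincide we have $\theta=\Delta q$, so $\delta\theta=q\,dq-dq\,q=0$ by Lemma~\ref{square} and \eqref{peiffer}.

For two arbitrary liftings put $a=h\circ(s'-s)$, so that $da=s'-s$. Then
\[
d\Delta a=\partial(s'-s)+s(s'-s)+(s'-s)s'=dq'-dq.
\]
Hence $e=q'-q-\Delta a$ takes values in $H$. Applying $\Delta$ to its three terms gives
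\[
\delta e=(\theta'-da\,q')-(\theta-q\,da)-(q\,da-da\,q')=\theta'-\theta.\qedhere
\]
\end{proof}

For $C=C^*(B;k)$ we denote this class by $[\theta(B)]$. The choices made in \cite{BD} are particular liftings, so it is the class defined there.

\section{From Hochschild classes to module extensions}

Suppose that an extension $0\to Q\to M\to N\to0$ of graded right $H$-modules has a graded $k$-linear section $\sigma$. It is then determined by its \emph{factor set}
\[
\beta\colon N\times H\to Q,\qquad \beta(x,y)=\sigma(xy)-\sigma(x)y.
\]
Conversely, every graded bilinear $\beta$ with $\beta(x,yz)=\beta(xy,z)+\beta(x,y)z$ is the factor set of $Q\oplus N$ under the action $(w,x)y=(wy-\beta(x,y),\,xy)$. The class $[\beta]\in\Ext^1_H(N,Q)$ is additive in $\beta$. It is zero if $\beta(x,y)=g(xy)-g(x)y$ for a graded linear $g\colon N\to Q$, since $\sigma-g$ is then $H$-linear.

Fix $c\in H^{m+1}$, and take $N=\Ann(c)[m]$ and $Q=H/cH$. For a Hochschild cochain $f$ and $x\in\Ann(c)$, the first two terms of $(\delta f)(c,x,\dots)$ vanish in $Q$. Thus, in $Q$,
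\begin{align*}
(\delta\alpha)(c,x,y,z)&=\alpha(c,xy,z)-\alpha(c,x,yz)+\alpha(c,x,y)z,\\
(\delta f)(c,x,y)&=f(c,xy)-f(c,x)y,
\end{align*}
for a $3$-cochain $\alpha$ and a $2$-cochain $f$. By the first line, $\alpha(c,-,-)$ is a factor set when $\alpha$ is a cocycle. By the second, its class is zero when $\alpha$ is a coboundary. So $\Phi_c[\alpha]=[\alpha(c,-,-)]$ is a well-defined homomorphism.

\section{The Gysin extension of an oriented sphere bundle}\label{bundle}

Let $p_0\colon X\to B$ be an $S^m$-bundle oriented over $k$, and let $p\colon E\to B$ be its disc bundle, that is, the mapping cylinder of $p_0$. The map $p$ is a homotopy equivalence. The Thom isomorphism theorem \cite[Section 5.7]{Spa} says that, for the orientation class $u\in H^{m+1}(E,X)$, the map
\[
H[m+1]\to H^*(E,X),\qquad x\mapsto u\,p^*x,
\]
is bijective. The characteristic class is defined by $p^*c=u|_E$.

The connecting homomorphism of the pair $(E,X)$ extends a cocycle from $X$ to $E$ and applies $d$. Writing it as $\xi\mapsto u\,p^*\psi(\xi)$ defines the Gysin map $\psi\colon H^*(X)\to H[m]$. The exact sequence of the pair then becomes \eqref{gysin}, with maps $p_0^*$ and $\psi$.

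\begin{theorem}\label{explicit}
Let $(s,q)$ be a lifting for $C^*(B;k)$, with cocycle $\theta$. The Gysin extension has a graded $k$-linear section $\sigma$ such that
\begin{equation}\label{formula}
\sigma(xy)-\sigma(x)y=p_0^*\,\theta(c,x,y)\qquad(x\in\Ann(c),\ y\in H).
\end{equation}
\end{theorem}

\begin{proof}
Pull back all cochains from $B$ to $E$, and omit $p^*$ from the notation. Choose a cocycle $U\in C^{m+1}(E,X)$ representing $u$. On $E$ it is cohomologous to $s(c)$, say $s(c)=U+db$. For $x\in\Ann(c)$ we have $dq(c,x)=s(c)s(x)$. Therefore
\[
\gamma(x)=q(c,x)-b\,s(x)\qquad\text{satisfies}\qquad d\gamma(x)=U\,s(x).
\]
Since $U$ vanishes on $X$, the restriction $\gamma(x)|_X$ is a cocycle. Let $\sigma(x)$ be its class. The displayed equation says that $\psi\sigma(x)=x$, so $\sigma$ is a linear section.

Now compute modulo coboundaries on $E$, using \eqref{peiffer} and then \eqref{Theta}:
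\begin{align*}
\gamma(xy)-\gamma(x)s(y)&=q(c,xy)-q(c,x)s(y)+b\,dq(x,y)\\
&\equiv q(c,xy)-q(c,x)s(y)+(s(c)-U)*q(x,y)\\
&=\Theta(c,x,y)-U*q(x,y).
\end{align*}
On restriction to $X$ the last term vanishes, and we obtain \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{split} and Proposition~\ref{class}, a lifting exists and its cocycle $\theta$ represents $[\theta(B)]$. By \eqref{formula}, the Gysin extension has factor set $\theta(c,-,-)$ modulo $cH$. Its class is therefore $\Phi_c[\theta(B)]$.
\end{proof}

\begin{remark}
In \cite{BD} the projection onto $\Ann(c)$ comes from the mapping cone and corresponds to $-\psi$, while a section $\tau$ is assigned the factor set $\tau(x)y-\tau(xy)$. For $\tau=-\sigma$ this is again the left side of \eqref{formula}. So the theorem reads the same in either convention.
\end{remark}

\section{Applications and a generalization}\label{appl}

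By Theorem~\ref{main}, every Gysin extension over $B$ splits once $[\theta(B)]=0$. We check this condition in two cases.

\subsection{Formal base}

As in \cite{BD}, formality means that there is an $A_\infty$-morphism $(f_n)$ from the algebra $H$ to $C^*(B;\mathbb Q)$ inducing an isomorphism on cohomology. After composing with an automorphism of $H$, we may assume that it induces the identity. With the signs of \cite{Kel}, the first three defining equations of a morphism say that $(f_1,-f_2)$ is a lifting and that $\Theta=df_3$. Thus $\theta=0$, which proves Theorem~\ref{formal}.

\subsection{Torus base}

Let $T=\mathbb R^n/\mathbb Z^n$. We use the classical triangulation of the cube. The resulting map is dual to the shuffle product of the coordinate circles, and its multiplicativity is an instance of \cite[(17.6)]{EM}; see \cite{Fra} for related constructions on tori. A direct check is short.

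\begin{proposition}
For every commutative ring $k$, the class $[\theta(T)]$ is zero.
\end{proposition}

\begin{proof}
The ring $H=H^*(T;k)$ is the exterior algebra on the classes $t_1,\dots,t_n$ dual to the coordinate circles. For a sequence $I=(i_1,\dots,i_r)$ in $\{1,\dots,n\}$, let $\lambda_I$ be the image in $T$ of the affine simplex with vertices $0,\ e_{i_1},\ e_{i_1}+e_{i_2},\ \dots,\ e_{i_1}+\dots+e_{i_r}$. Define $\varepsilon\colon C^*(T;k)\to H$ by
\[
\varepsilon(f)=\sum_{I}f(\lambda_I)\,t_{i_1}\cdots t_{i_r},
\]
the sum running over all sequences of length $r=|f|$. The front and back faces of $\lambda_{IJ}$ are $\lambda_I$ and $\lambda_J$, so $\varepsilon$ is an algebra map.

Next, $\varepsilon(df)=0$ for $f$ of degree $r-1$. For $0<j<r$, the $j$th face of $\lambda_I$ is symmetric in $i_j$ and $i_{j+1}$ while the monomial is alternating, so these faces contribute nothing. The two outer faces contribute $t\,\varepsilon(f)+(-1)^r\varepsilon(f)\,t=0$, where $t=t_1+\dots+t_n$.

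So $\varepsilon$ induces an algebra map $H\to H$. It fixes each $t_i$, and is therefore the identity. Applying $\varepsilon$ to \eqref{Theta} now gives $\theta=\delta(\varepsilon\circ q)$.
\end{proof}

This proves Theorem~\ref{torus}.

\subsection{Fibrations}

Section~\ref{bundle} uses no property of $X\to B$ beyond the Thom isomorphism for its mapping cylinder. Theorems~\ref{main}--\ref{torus} thus hold for any map that has such an isomorphism, in particular for oriented spherical fibrations.

\end{document}
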